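\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{booktabs,float,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\LIS}{\operatorname{LIS}}
\newcommand{\tp}{\operatorname{top}}

\title{Two-dimensional range LIS with a single cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short, self-contained proof of the theorem of di Gravina and Di Gregorio on two-dimensional range longest increasing subsequence (LIS). After deterministic preprocessing in $O(n\log^3(2+n))$ time and space, a longest increasing subsequence inside any rectangle is reported in $O((1+\ell)\log^2(2+n))$ time, where $\ell$ is its length. This matches their preprocessing bound and removes one logarithm from their query bound. The proof uses one exchange of two chains, binary trees and binary search. It needs no Monge matrix multiplication, no totally monotone matrix search and no imported LIS oracle.
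\end{abstract}

\section{Introduction}
Draw a sequence as a set of points (position, value), and call a subset a \emph{chain} if it increases strictly in both coordinates. Two-dimensional range LIS asks for a longest chain inside a query rectangle. Karthik and Rahul~\cite{kr} solve the problem with randomized preprocessing of exponent $3/2$. Di Gravina and Di Gregorio~\cite[Theorem 2.1]{dd} obtain deterministic near-linear preprocessing and polylogarithmic time per reported point. They divide the value range of a query into $O(\log n)$ blocks and carry a frontier of earliest endpoints through them. Each block requires simultaneous binary searches, every round of which runs SMAWK~\cite{smawk} on an implicit matrix. Entries and witnesses come from the interval oracles of Gawrychowski, Gorbachev and Kociumaka~\cite{ggk}, which rest on an extension of Tiskin's Monge matrix multiplication~\cite{tiskin}.

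We prove the theorem without these tools by cutting the rectangle only once. Each side of the cut is a three-sided query, described by a set of positions that we call a profile. The two sides are combined by trying at most $\ell+1$ positions, where $\ell$ is the optimum. All profiles are generated by two operations: inserting an element, and joining a prefix of one profile to a suffix of another.

The ingredients have precedents. Stitching extremal chains across a dividing line is the small-LIS technique of~\cite{kr}, where these chains are tabulated up to a length cap. Score vectors kept in trees with shared subtrees go back to Schmidt~\cite{schmidt} for dense grids. The closest work is that of Korogi~\cite{korogi}, who solves weighted 1D range LIS by merging such trees at a single crossing point along a binary decomposition of the values; Koo and Moschetti~\cite{km} extend this idea. A three-sided oracle is derived from Korogi's structure in~\cite[Theorem 5.1]{dd}, where it serves weighted and colored rectangle algorithms of exponent $3/2$.

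Our two lemmas are a unit-weight reworking of Korogi's method, proved here in full. Every intermediate object is the profile of a quadrant, so Korogi's endpoint envelopes, lazy tags and stored witnesses are not needed. The contribution is this short form of the oracle, together with the observation that one cut then replaces the entire frontier computation. The fragment, colored and weighted results of~\cite{dd} are not treated.

\paragraph{Notation.} The sequence has length $n\ge1$, and $\lambda=\log_2(2+n)$. A batch has $Q$ queries and total output size $K$, and $N=n+Q$. Intervals consist of integers, with $(u,r]$ empty for $u\ge r$. An interval of the form $(j2^k,(j+1)2^k]$ is \emph{dyadic}. We write $\LIS(X)$ for the size of a longest chain in a point set $X$.

\paragraph{Model.} As in~\cite{dd}, we work on a word RAM and compare keys in constant time. Replace the keys by their ranks, ordering equal keys by decreasing position. The chains are unchanged, and two binary searches turn a key interval into a rank interval. Append points $(i,i)$, which no query contains, until $n$ is a power of two. The input is now a permutation of $(0,n]$, stored with its inverse, and a query is a rectangle $(a,b]\times(c,d]\subseteq(0,n]^2$.

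Table~\ref{tab:comparison} lists the bounds.
\begin{table}[H]
\centering\small\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lll@{}}
\toprule
Structure & Preprocessing & Reporting query\\
\midrule
Karthik and Rahul~\cite{kr} (randomized) & $\widetilde O(n^{3/2})$ & $\widetilde O(\sqrt n)+O(\ell)$\\
Di Gravina and Di Gregorio~\cite{dd} & $O(n\lambda^3)$ & $O((1+\ell)\lambda^3)$\\
Theorem~\ref{thm:main} & $O(n\lambda^3)$ & $O((1+\ell)\lambda^2)$\\
\bottomrule
\end{tabular}
\caption{Uncolored 2D range LIS with optimum $\ell$. Here $\widetilde O$ hides powers of $\lambda$.}
\label{tab:comparison}
\end{table}

\section{Uncolored 2D range LIS by profile splicing}
\begin{theorem}\label{thm:main}
After deterministic preprocessing in $O(n\lambda^3)$ time and space, a longest chain in any query rectangle can be reported in $O((1+\ell)\lambda^2)$ time, where $\ell$ is its length. In particular, a batch takes $O(n\lambda^3+(Q+K)\lambda^2)=O((N+K)\lambda^3)$ time.
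\end{theorem}

\paragraph{Profiles.} A \emph{band} is a set $P$ of $s$ points, $s$ a power of two, with distinct positions in $(0,n]$ and values $1,\ldots,s$. Fix a band. For $0\le u,r\le n$ and $0\le y\le s$, define the \emph{quadrant} $P(r,y)$ and its scores by
\[
 P(r,y)=P\cap\bigl((0,r]\times(0,y]\bigr),\qquad
 h_{r,y}(u)=\LIS\bigl(P\cap((u,r]\times(0,y])\bigr).
\]
Raising $u$ by one removes at most one point. Hence $h_{r,y}$ drops by zero or one at each step, and it vanishes for $u\ge r$. The \emph{profile} of the quadrant is its set of drops:
\begin{equation}\label{eq:profile}
 S(r,y)=\{i\in(0,r]:h_{r,y}(i-1)>h_{r,y}(i)\},\qquad
 h_{r,y}(u)=|S(r,y)\cap(u,n]|.
\end{equation}
(Its elements are the latest starts of chains of each length, a mirror image of the usual LIS thresholds~\cite{fredman}.) We have $S(r,0)=\varnothing$ and
\begin{equation}\label{eq:insert}
 S(r,v)=S(r,v-1)\cup\{r\}\qquad\text{for }(r,v)\in P.
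\end{equation}
Indeed, $(r,v)$ is the only new point and it extends every chain of $P(r,v-1)$, so the score rises by exactly one at every $u<r$. The next lemma is the only other rule we need.

\begin{lemma}[Splicing]\label{lem:splice}
Suppose $t\le r$, $z\le y$ and $P(r,y)=P(t,y)\cup P(r,z)$. Put $f=h_{t,y}$ and $g=h_{r,z}$. There is an $e\in[0,n]$ such that $f(u)>g(u)$ exactly when $u<e$, and
\begin{equation}\label{eq:splice}
 S(r,y)=\bigl(S(t,y)\cap(0,e]\bigr)\cup\bigl(S(r,z)\cap(e,n]\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $u<u'$ and $f(u')>g(u')$; in particular $u'<t$. We show that $f(u)>g(u)$. Take chains $C$ and $D$ attaining $g(u)$ and $f(u')$, respectively. Subscripts will restrict positions, and $\tp$ denotes the largest value in a chain, with $\tp\varnothing=0$. Let $m$ be the largest integer in $[u',t]$ with
\[
 \tp D_{\le m}\le\tp C_{\le m}.
\]
It exists because $D_{\le u'}$ is empty. Swap the tails of the two chains after position $m$.
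\begin{itemize}
\item $D_{\le m}\cup C_{>m}$ is a chain with values at most $z$, by the displayed inequality. Its positions lie in $(u',r]$, so its size is at most $g(u')$.
\item $C_{\le m}\cup D_{>m}$ is also a chain. If $m=t$, then $D_{>m}$ is empty. Otherwise maximality gives $\tp D_{\le m+1}>\tp C_{\le m}\ge\tp D_{\le m}$, so $D$ has a point at position $m+1$ and this point is above $C_{\le m}$. The chain lies in $(u,t]\times(0,y]$, so its size is at most $f(u)$.
\end{itemize}
The swap preserves total size. Thus $g(u)+f(u')\le g(u')+f(u)$, and $f(u)>g(u)$ follows. Since $f(n)=g(n)=0$, the threshold $e$ exists.

A chain of $P(r,y)$ lies entirely in any quadrant containing its last point, so $h_{r,y}=\max(f,g)$. If $e=0$, this is $g$. If $e>0$, then $f(e)\ge f(e-1)-1\ge g(e-1)\ge g(e)$, so the maximum equals $f$ on $[0,e]$ and $g$ on $[e,n]$. In both cases its drops are given by~\eqref{eq:splice}.
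\end{proof}

\paragraph{Profile trees.} Store a profile as a binary tree on the dyadic subintervals of $(0,n]$, each node holding the number of elements in its interval. A null pointer stands for an empty subtree. Nodes are never modified, so different trees may share subtrees~\cite{dsst}. Following one root-to-leaf path evaluates a score by~\eqref{eq:profile}, and copying one path inserts an element; both take $O(\lambda)$ time. By skipping empty subtrees we list the $k$ elements exceeding a given position in $O((1+k)\lambda)$ time.

The splice~\eqref{eq:splice} also takes $O(\lambda)$ time. The root counts are $f(0)$ and $g(0)$; if $f(0)\le g(0)$, return the tree of $S(r,z)$. Otherwise descend both trees together to leaf $e$, maintaining $f$ and $g$ at the right end of the current interval (initially both zero). Adding the counts of the right children gives $f$ and $g$ at the midpoint, and we go right exactly when $f>g$ there. The new tree takes leaf $e$ and the subtrees left of this path from $S(t,y)$, and the subtrees right of it from $S(r,z)$. Only the nodes on the path are created anew.

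\begin{lemma}[Three-sided oracle]\label{lem:oracle}
A band of size $s$ can be preprocessed in $O(s\lambda^2)$ time and space to support two operations:
\begin{enumerate}
\item[(i)] given $r,y$, return a tree for $S(r,y)$ in $O(\lambda^2)$ time;
\item[(ii)] given $u,r,y$ and $1\le k\le h_{r,y}(u)$, report a chain of length $k$ in $(u,r]\times(0,y]$ in $O(k\lambda^2)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the dyadic subintervals of the value range $(0,s]$ \emph{strips}; they form a binary tree. For each strip $(z,y]$, keep a sorted array of the positions $t$ of its points, each with a pointer to a tree for $S(t,y)$.

These arrays let us \emph{step over} the strip, from $S(r,z)$ to $S(r,y)$, in $O(\lambda)$ time for any $r$. Find the last position $t\le r$ in its array by binary search. If there is none, the profile does not change. Otherwise $P(r,y)=P(t,y)\cup P(r,z)$, and one splice gives the result.

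\emph{Construction.} Process the points $(r,v)$ by increasing position. The leaf strip $(v-1,v]$ and the siblings along its path to the root partition $(0,s]$ into $O(\lambda)$ parts. Start from $S(r,0)=\varnothing$ and pass the parts from bottom to top, using~\eqref{eq:insert} at the leaf and stepping over the others. The other parts have no point at position $r$, so these steps need only entries $t<r$, which are already stored. Every strip $(z,y]$ containing $v$ is a union of parts, so a tree for $S(r,y)$ arises on the way; append $r$ and this tree to its array. Each point costs $O(\lambda^2)$ time and space.

\emph{Operation (i).} Partition $(0,y]$ into $O(\lambda)$ strips and step over them in order.

\emph{Operation (ii).} Let $v$ be least with $h_{r,v}(u)\ge k$, so $1\le v\le y$. To find it, descend the tree of strips, holding $S(r,z)$ for the lower boundary $z$ of the current strip. Step over the lower half and evaluate the result at $u$; enter the lower half if the score is at least $k$, and the upper half otherwise. This takes $O(\lambda^2)$ time. By minimality, a chain of length $k$ in $(u,r]\times(0,v]$ ends at the point $(p,v)$ of value $v$. Hence $u<p\le r$ and $h_{p,v-1}(u)\ge k-1$. If $k>1$, recursively report a chain of length $k-1$ in $(u,p]\times(0,v-1]$. Then output $(p,v)$, which extends any such chain.
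\end{proof}

\paragraph{Value decomposition.} For every dyadic interval $(w-s,w+s]\subseteq(0,n]$ of length at least two, build the oracle on two bands. The upper band consists of the input points with values in $(w,w+s]$, translated by $(i,v)\mapsto(i,v-w)$. The lower band consists of those with values in $(w-s,w]$, rotated by $(i,v)\mapsto(n+1-i,w+1-v)$. Both maps preserve chains. Superscripts $+$ and $-$ refer to the upper and lower band. Each point belongs to $\log_2 n$ bands, so preprocessing takes $O(n\lambda^3)$ time and space.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the query be $(a,b]\times(c,d]$ with $a\le b$. If $d-c\le1$, there is at most one point to inspect. Otherwise the smallest dyadic interval $(w-s,w+s]$ containing $(c,d]$ satisfies $c<w<d$ and is found in $O(\lambda)$ time. We use its two bands. For $m\in[a,b]$, the longest chains in $(a,m]\times(c,w]$ and in $(m,b]\times(w,d]$ have lengths
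\[
 L(m)=h^-_{n-a,\,w-c}(n-m)\qquad\text{and}\qquad U(m)=h^+_{b,\,d-w}(m).
\]
Chains from these two rectangles always concatenate, and every chain in the query splits in this way for some $m$. Therefore
\[
 \ell=\max_{a\le m\le b}\{L(m)+U(m)\}.
\]
Obtain trees for $S^-(n-a,w-c)$ and $S^+(b,d-w)$ in $O(\lambda^2)$ time by Lemma~\ref{lem:oracle}(i). Since $L$ is nondecreasing, the largest maximizer $m$ either equals $b$ or satisfies $U(m)>U(m+1)$. In the latter case $m+1\in S^+(b,d-w)\cap(a,n]$, a set of size $U(a)\le\ell$. List these at most $\ell+1$ candidates and evaluate $L+U$ at each, in $O((1+\ell)\lambda)$ time. For a best candidate, Lemma~\ref{lem:oracle}(ii) reports the nonempty pieces in $O(\ell\lambda^2)$ time. Map them back to input coordinates, and output the lower piece in reverse order followed by the upper piece. Tree nodes created during the query are then discarded. The query takes $O((1+\ell)\lambda^2)$ time, and adding the costs of all queries to the preprocessing gives the bound for a batch.
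\end{proof}

\paragraph{Use of generative AI.} This note was written by an AI system. The algorithm has not been implemented.

\end{document}
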